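\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Gh}{\hat G}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}

\title{Classification of the representations of linearly reinforced processes as mixtures of Markov processes}
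\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transient process can be a mixture of Markov processes in many ways. We find all of them for the Vertex Reinforced Jump Process (VRJP) and the Edge Reinforced Random Walk (ERRW) on every locally finite graph, and more generally for every random walk in an elliptic random environment. There is a minimal representation, and the others are exactly its Doob transforms by random harmonic functions of conditional mean one. Exactly one representation is carried by Liouville environments. For the VRJP and the ERRW, the minimal representation is that of Sabot and Zeng. We then decide uniqueness on several classes of graphs, for every strength of reinforcement. It always holds on groups with subexponential growth or slow decay of the return probability. On nonamenable groups, and on trees and bounded degree planar graphs with bounded weights, it holds if and only if the process is recurrent. Finally, we answer a question of Gerard by showing that some representations on trees are not limits of finite volume ones.
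\end{abstract}

\section{Introduction}

We study the set of all random environments that represent a linearly reinforced process on an infinite graph. Our aim is to describe this set, and to know when it is a single point.

Let $\G=(V,E)$ be an infinite, connected, locally finite simple graph, with a root $o$ and positive weights $(a_e)_{e\in E}$. The ERRW starts at $o$. At each step it crosses an incident edge $e$, chosen with probability proportional to $a_e$ plus the number of earlier crossings of $e$. The VRJP also starts at $o$. At time $s$ it jumps from $i$ to a neighbour $j$ at rate $a_{i,j}L_j(s)$, where $L_j(s)-1$ is the time already spent at $j$. We always run it in the time scale $\sum_i(L_i(s)^2-1)$ of Sabot and Tarr\`es \cite{ST}.

In \cite{DF}, Diaconis and Freedman proved that a recurrent partially exchangeable process is a mixture of Markov chains. The mixing measure is then unique, since the environment can be read from the trajectory. Both statements fail without recurrence. The ergodic components of a transient partially exchangeable process are determined by its total transition counts, as shown by Halberstam and Hutchcroft \cite{HH}, and they are in general not Markov chains. The two reinforced processes are nevertheless mixtures of Markov processes on every infinite graph. This is due to Merkl and Rolles \cite{MR} for the ERRW. Sabot and Zeng \cite{SZ} gave a construction for both processes, based on a random Schr\"odinger operator $H_\beta$ and a solution $\psi$ of $H_\beta\psi=0$.

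In \cite{Ger}, Gerard raised the problem of classifying the representations of the VRJP. He showed that each of them is built from $H_\beta$ and some $H_\beta$-harmonic function, and left open which functions can occur. On $\Z^d$ he proved uniqueness for large weights, by showing that a Martin boundary is trivial. On regular trees he obtained infinitely many representations from boundary conditions, and asked whether all representations are limits of such ones.

We solve the classification problem on every graph, for both processes. The answer is a general fact about mixtures of Markov processes. It shows that the uniqueness part of the theorem of Diaconis and Freedman survives in the transient case, provided that recurrent chains are replaced by Liouville chains. It also shows that uniqueness among all representations is governed by bounded harmonic functions alone.

It then remains to decide whether the walk with conductances given by $\psi$ has nonconstant bounded harmonic functions. The usual tools need moment bounds: the local limit theorem used in \cite{Ger} requires high moments of $\psi$ and $1/\psi$, and the entropy method of \cite{BC,BDKY} requires an integrable invariant measure, here of order $\psi^2$. Integrability of $\psi$ is a delicate matter even on $\Z^d$, see \cite{Rap,BLPS}. We give arguments that need no moment beyond the first. They apply to the whole transient phase, on large classes of Cayley graphs, on trees and on planar graphs.

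\section{Statement of the results}

\subsection{Previous results}

An \emph{environment} is a family $r=(r_{i,j})_{i\sim j}$ of nonnegative rates, indexed by directed edges. It is \emph{elliptic} if all rates are positive. We set $r_i=\sum_j r_{i,j}$ and $p_{i,j}=r_{i,j}/r_i$, with $0/0=0$. For a path $\sigma$, we write $p_\sigma$ for the product of the $p_{i,j}$ along $\sigma$. Let $P^r_o$ be the law of the Markov jump process with rates $r$ started at $o$. A trajectory is recorded as its jump chain $(X_n)$ together with its holding times, so explosion plays no role.

\begin{defi}
A \emph{representation} of a law $P$ on trajectories is a probability measure $\calR$ on environments such that $P=\int P^r_o\,\calR(dr)$.
\end{defi}

We regard a discrete time walk, such as the ERRW, as a jump process with independent holding times of rate one. By Lemma \ref{lem:moments} below, all representations of the ERRW then have $r_i=1$ for all $i$. They are therefore its representations as a mixture of Markov chains.

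To treat both processes together, we define conductances $W$ as follows. For the VRJP, $W_e=a_e$. For the ERRW, the $W_e$ are independent, with law Gamma$(a_e,1)$. In both cases $\E[W_e]=a_e$. We set $W_{i,j}=0$ if $i\not\sim j$, and $H_\beta=2\beta-W$ for $\beta\in\R^V$.

\begin{prop}[\cite{STZ,SZ}]\label{prop:beta}
For a finite set $U$, a symmetric nonnegative matrix $W$ on $U$ and $\eta\in\R_+^U$, the measure
\[\nu_U^{W,\eta}(d\beta)=\ind_{\{H_\beta>0\}}\Big(\frac2\pi\Big)^{|U|/2}
e^{-\frac12\langle\ind,H_\beta\ind\rangle-\frac12\langle\eta,H_\beta^{-1}\eta\rangle+\langle\eta,\ind\rangle}\frac{d\beta}{\sqrt{\det H_\beta}}\]
is a probability measure. Moreover:
\begin{itemize}
\item[(i)] Let $U$ be the disjoint union of $A$ and $B$, and let $M=W_{B,A}((H_\beta)_{A,A})^{-1}$. Given $\beta_A$, the law of $\beta_B$ is $\nu_B^{\check W,\check\eta}$, with $\check W=W_{B,B}+MW_{A,B}$ and $\check\eta=\eta_B+M\eta_A$.
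\item[(ii)] On a finite or infinite graph with conductances $W$, there is a unique law $\nu^W_V$ whose marginal on each finite set $U$ is $\nu_U^{W_{U,U},\eta}$, with $\eta=W_{U,U^c}\ind$. Under this law, the restrictions of $\beta$ to two sets at distance at least $2$ are independent.
\end{itemize}
\end{prop}

From now on, $\beta$ has law $\nu_V^W$ given $W$. Let $(V_n)$ be an increasing sequence of finite connected sets with union $V$. Let $\psi^{(n)}$ be the function equal to $1$ outside $V_n$ such that $H_\beta\psi^{(n)}=0$ on $V_n$.

\begin{thm}[\cite{SZ}, with \cite{ST} for the ERRW]\label{thm:SZ}
Almost surely, $((H_\beta)_{V_n,V_n})^{-1}$ and $\psi^{(n)}$ converge pointwise to finite limits $\Gh$ and $\psi$, which do not depend on $(V_n)$. We have $H_\beta\psi=0$, and either $\psi\equiv0$ or $\psi>0$ everywhere. Let $\gamma$ be an independent Gamma$(1/2,1)$ variable, and set
\begin{equation}\label{eq:std}
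G(i,j)=\Gh(i,j)+\frac{\psi(i)\psi(j)}{2\gamma},\qquad r_{i,j}=\frac{W_{i,j}}2\,\frac{G(o,j)}{G(o,i)}.
\end{equation}
Then $r_i=\beta_i$ for $i\ne o$, and $P^r_o$ is transient if and only if $\psi>0$. For the VRJP, the law of $r$ is a representation. For the ERRW, the law of the transition matrix $p$ of $r$ is a representation.
\end{thm}

Following \cite{Ger}, we call this the \emph{standard representation}. When $\psi>0$, the \emph{$\psi$-walk} is the reversible chain with conductances $W_{i,j}\psi(i)\psi(j)$. The event $\{\psi>0\}$ has probability $0$ or $1$ (see \cite{Pou}, or Lemma \ref{lem:tail}). Each of the two processes is thus either almost surely recurrent or almost surely transient.

\subsection{The set of all representations}

For an elliptic environment $r$, let $\calH(r)$ be the set of positive functions $h$ such that $h(o)=1$ and $\sum_jp_{i,j}h(j)=h(i)$ for all $i$. The \emph{Doob transform} of $r$ by $h\in\calH(r)$ is $r^h_{i,j}=r_{i,j}h(j)/h(i)$. It does not change the \emph{loop data}
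\[\Lambda(r)=\big((r_i)_{i\in V},\ (p_\sigma)_{\sigma\text{ closed path at }o}\big).\]
We say that $r$ is \emph{Liouville} if its bounded harmonic functions are constant. Recurrent environments are Liouville. Let $K^r(\cdot,X_\infty)$ denote the Martin kernel at the exit point of the chain, see Section \ref{sec:martin}.

\begin{thm}\label{thm:class}
Let $P$ be any law on trajectories that has a representation carried by elliptic environments.
\begin{itemize}
\item[(i)] There is exactly one representation $\calR_{\min}$ of $P$ under which $r$ is almost surely a measurable function of $\Lambda(r)$.
\item[(ii)] A probability measure $\calR$ is a representation of $P$ if and only if it is the law of $r^h$, where $r$ has law $\calR_{\min}$ and $h$ is a random element of $\calH(r)$ such that
\[\E[h(i)\mid r]=1\quad\text{for all }i\in V.\]
The joint law of $(r,h)$ is determined by $\calR$.
\item[(iii)] There is exactly one representation $\calR_{\max}$ of $P$ carried by Liouville environments. If $r$ is drawn from any representation and $X$ from $P^r_o$, the Doob transform of $r$ by $K^r(\cdot,X_\infty)$ has law $\calR_{\max}$.
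\item[(iv)] $P$ has a unique representation if and only if $\calR_{\min}$ is carried by Liouville environments.
\end{itemize}
\end{thm}

\begin{rem}
By the Martin representation, $h$ in (ii) can be identified with a random probability measure on the minimal Martin boundary of $r$. The condition on $h$ says that the conditional mean of this measure is the harmonic measure. On a tree, representations thus correspond to random probability measures on the set of ends with a prescribed conditional mean.
\end{rem}

\subsection{Main results}

In Theorems \ref{thm:min}, \ref{thm:cayley} and \ref{thm:planar}, ``the process'' is either the VRJP or the ERRW.

\subsubsection{Representations on an arbitrary graph}

\begin{thm}\label{thm:min}
On every graph and for all weights, the standard representation is $\calR_{\min}$. The representations of the process are therefore exactly the Doob transforms of the standard one by random harmonic functions of conditional mean one. The representation is unique if and only if the process is recurrent or the $\psi$-walk is almost surely Liouville.
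\end{thm}

\subsubsection{Representations on Cayley graphs}

The energy of $f:V\to\R$ is $\calE(f)=\sum_{\{i,j\}\in E}a_{i,j}(f(i)-f(j))^2$.

\begin{thm}\label{thm:cayley}
Let $\G$ be a Cayley graph of an infinite finitely generated group $\Gamma$, with arbitrary $\Gamma$-invariant weights.
\begin{itemize}
\item[(i)] If $\Gamma$ has subexponential growth, the process has a unique representation.
\item[(ii)] The same holds if there are finitely supported functions $f_n$ such that $\|f_n\|_2=1$ and $\calE(f_n)\log(2|\supp f_n|)\to0$.
\item[(iii)] If $\Gamma$ is nonamenable, the process has a unique representation if and only if it is recurrent.
\end{itemize}
\end{thm}

For instance, (i) shows that the mixing measures of \cite{MR} and \cite{SZ} for the ERRW on $\Z^d$ give the same law of transition probabilities, for all $d$ and all constant weights. If the condition in (ii) fails, the Nash inequality \cite{Cou} bounds the return probability of simple random walk by $Ce^{-c\sqrt n}$. Hence (ii) applies whenever this probability is $e^{-o(\sqrt n)}$ along even times. This is the condition under which Peres and Zheng \cite{PZ} proved the Liouville property for simple random walk. It covers polycyclic groups, the solvable Baumslag--Solitar groups and the lamplighter group over $\Z$.

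\subsubsection{Representations on trees and planar graphs}

\begin{thm}\label{thm:planar}
Assume one of the following:
\begin{itemize}
\item[(a)] $\G$ is a tree, and $\sum_e 1/a_e=\infty$ along every infinite ray;
\item[(b)] $\G$ is planar, with bounded degrees and bounded weights.
\end{itemize}
Then the process has a unique representation if and only if it is recurrent.
\end{thm}

No symmetry is assumed here. Case (b) is the counterpart for reinforced processes of the theorem of Benjamini and Schramm \cite{BS} that transient planar graphs of bounded degree are not Liouville.

We come to the question of \cite{Ger} on boundary conditions. Take any finite connected weighted graph that contains the edges of $\G$ at $o$, with their weights. Let $\beta$ be its potential and $G=H_\beta^{-1}$. We call the law of the rates $\frac12W_{i,j}G(o,j)/G(o,i)$ a \emph{finite volume representation}. The representations on trees constructed in \cite{CZ} and \cite{Ger} are weak limits of such laws.

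\begin{prop}\label{prop:notlimit}
Consider a transient VRJP with constant weights on a regular tree of degree at least $3$, and let $j\sim o$. The law of $r_{o,j}$ under $\calR_{\max}$ is not in the weak closure of the set of its laws under finite volume representations.
\end{prop}

\subsection{Open questions}

Theorem \ref{thm:cayley} does not cover all amenable groups. In the transient phase on a Cayley graph, is the $\psi$-walk Liouville exactly when simple random walk is? We have not been able to decide this. Note also that we do not identify the Martin boundary of the $\psi$-walk, since Theorem \ref{thm:min} makes this unnecessary for uniqueness. Finally, it would be interesting to characterise the functions $h$ in Theorem \ref{thm:class} (ii) that do arise from finite volume limits.

\subsection{Organisation of the paper}

Section 3 gathers the tools. The classification is proved in Section 4, and the standard representation is identified in Section 5. Section 6 treats Cayley graphs, by an entropy inequality for the walk stopped on a sparse random set. Section 7 treats trees and planar graphs, by associating a harmonic function with each bounded function of finite energy.

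\section{Technical prerequisite}

\subsection{Green functions and sums over paths}

For a path $\sigma=(\sigma_0,\dots,\sigma_l)$, let $W_\sigma$ be the product of the conductances of its steps. For any set $U\subset V$, finite or not, put
\[G_U(i,j)=\sum_{\sigma:i\to j,\ \sigma\subset U}\frac{W_\sigma}{\prod_{k=0}^{l}2\beta_{\sigma_k}}.\]
This is the inverse of $(H_\beta)_{U,U}$ when $U$ is finite, and $G_V=\Gh$ \cite{SZ}. For $A\subset V$ and $x\in A$, put
\[F_A(i,x)=\ind_{\{i=x\}}\ \text{ if }i\in A,\qquad F_A(i,x)=\sum_{j\notin A}G_{A^c}(i,j)W_{j,x}\ \text{ if }i\notin A.\]
The \emph{effective weights} outside $U$ are
\[w^U_{y,z}=W_{y,z}+\sum_{j,l\in U}W_{y,j}G_U(j,l)W_{l,z},\qquad y,z\notin U.\]
Thus $F_A$ and $w^{A^c}$ depend on $\beta$ only through $\beta_{A^c}$.

The $\psi$-walk steps from $i$ to $j$ with probability $W_{i,j}\psi(j)/(2\beta_i\psi(i))$. Start it at $i$ and let $\tau_A$ be its hitting time of $A$. Multiplying these probabilities along paths gives
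\begin{equation}\label{eq:walk}
P_i[\tau_A<\infty,X_{\tau_A}=x]=F_A(i,x)\frac{\psi(x)}{\psi(i)},\qquad
E_i\sum_{k<\tau_A}\ind_{\{X_k=j\}}=2\beta_jG_{A^c}(i,j)\frac{\psi(j)}{\psi(i)}.
\end{equation}
Taking $A=\emptyset$ shows that the $\psi$-walk is transient.

For a bounded function $f$, we set
\[\psi_f^{(n)}(i)=\sum_{x\notin V_n}F_{V_n^c}(i,x)f(x).\]
This function equals $f$ outside $V_n$, and $H_\beta\psi^{(n)}_f=0$ on $V_n$. In particular $\psi_1^{(n)}=\psi^{(n)}$. For a finite set $A$, let $\calT_A=\sigma(\beta_{A^c},W_{A^c,A^c})$, completed by the null sets.

\begin{lem}\label{lem:tail}
The $\sigma$-field $\bigcap_A\calT_A$ is trivial. If $\psi_f^{(n)}$ almost surely converges pointwise to a limit $\psi_f$, then
\[\psi_f^A:=\psi_f-\sum_{x\in A}F_A(\cdot,x)\psi_f(x)\]
is $\calT_A$-measurable. Moreover, $\psi^A:=\psi_1^A$ vanishes identically if and only if $\psi\equiv0$.
\end{lem}

\begin{proof}
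Given $W$, the law of $\beta_U$ involves only the edges that touch $U$. By Proposition \ref{prop:beta} (ii) and the independence of the $W_e$, the pair $(\beta_U,W_{U,U})$ is independent of $\calT_A$ as soon as $A$ contains $U$ and its neighbours. This gives the triviality.

For $V_n\supset A$, splitting paths at their first visit to $A$ gives
\[\psi_f^{(n)}-\sum_{x\in A}F_{A\cup V_n^c}(\cdot,x)\psi_f^{(n)}(x)=\sum_{x\notin V_n}F_{A\cup V_n^c}(\cdot,x)f(x).\]
The right side is $\calT_A$-measurable, and the left side tends to $\psi_f^A$. Finally, if $\psi>0$, then by \eqref{eq:walk} the ratio $\psi^A(i)/\psi(i)$ is the probability that the $\psi$-walk from $i$ avoids $A$. By transience, it is positive for some $i$.
\end{proof}

\subsection{Revealing the potential one vertex at a time}

Let $U$ be finite and $x\notin U$. Put $T=G_{U\cup\{x\}}(x,x)$ and $w=\sum_{z\notin U\cup\{x\}}w^U_{x,z}>0$. Splitting paths at their first and last visits to $x$ gives
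\begin{equation}\label{eq:starmesh}
w^{U\cup\{x\}}_{y,z}=w^U_{y,z}+T\,w^U_{y,x}w^U_{x,z}.
\end{equation}
The next lemma is a known consequence of Proposition \ref{prop:beta}; compare \cite{SZ2}. It also holds on a finite connected graph, provided that $U\cup\{x\}$ is not the whole vertex set.

\begin{lem}\label{lem:one}
Conditionally on $(W,\beta_U)$, the variable $wT$ has mean $1$ and variance $1/w$, and $\exp(\theta(wT-1)-\theta^2T/2)$ has mean at most $1$ for every $\theta\in\R$.
\end{lem}

\begin{proof}
We have $1/T=2\beta_x-w^U_{x,x}$. By Proposition \ref{prop:beta} (i), applied in $U\cup\{x\}$, the conditional density of $T$ is
\[q_w(t)=(2\pi t^3)^{-1/2}\exp\big(-(1-wt)^2/(2t)\big),\qquad t>0.\]
This is the density of the first zero of $1+B_t-wt$, where $B$ is a Brownian motion. Its mean is $1/w$ and its variance is $1/w^3$. Finally, $q_w(t)e^{\theta(wt-1)-\theta^2t/2}=q_{w-\theta}(t)$, whose integral is at most $1$.
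\end{proof}

Given distinct vertices $x_0,x_1,\dots$, write $U_n=\{x_0,\dots,x_{n-1}\}$. Let $T_n$ and $w_n$ be the quantities above for $U=U_n$ and $x=x_n$. For a function $f$, put
\[\Delta_n(f)=\sum_{z\notin U_n}w^{U_n}_{x_n,z}(f(z)-f(x_n)),\qquad
\calE_n(f)=\frac12\sum_{y,z\notin U_n}w^{U_n}_{y,z}(f(y)-f(z))^2.\]
Part (ii) of the next lemma refines Poudevigne's comparison of effective weights with effective conductances \cite{Pou}.

\begin{lem}\label{lem:energy}
\begin{itemize}
\item[(i)] For every $z\in V$, we have $\E[\psi(z)\mid W,\beta_{V\setminus\{z\}}]\le1$.
\item[(ii)] If $\calE(f)<\infty$, then $\E\big[\calE_n(f)+\sum_{k<n}T_k\Delta_k(f)^2\big]=\calE(f)$ for all $n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $z\in V_n$, take $U=V_n\setminus\{z\}$ and $x=z$. Then $\psi^{(n)}(z)=wT$. So for each finite set $U'\not\ni z$, we have $\E[\psi^{(n)}(z)\mid W,\beta_{U'}]=1$ for large $n$. Apply Fatou's lemma, and let $U'$ increase to $V\setminus\{z\}$.

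(ii) By \eqref{eq:starmesh},
\[\calE_{n+1}(f)-\calE_n(f)+T_n\Delta_n(f)^2=(w_nT_n-1)\sum_{z\notin U_n}w^{U_n}_{x_n,z}(f(z)-f(x_n))^2.\]
The right side has conditional mean zero given $(W,\beta_{U_n})$, and $\E[\calE_0(f)]=\calE(f)$.
\end{proof}

\subsection{Martin boundary and harmonic functions}\label{sec:martin}

We use the following facts about an elliptic environment $r$, see \cite[Section 24]{Woe}. A function $h\in\calH(r)$ is \emph{minimal} if every harmonic function between $0$ and $h$ is a multiple of $h$. This is equivalent to $r^h$ being Liouville. Let $K^r(i,y)$ be the probability of hitting $y$ from $i$, divided by the same probability from $o$.

\begin{thm}\label{thm:martin}
Under $P^r_o$, the functions $K^r(\cdot,X_n)$ converge almost surely to a minimal element $K^r(\cdot,X_\infty)$ of $\calH(r)$. Its law is the only probability measure on the minimal elements of $\calH(r)$ whose mean is the constant function $1$.
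\end{thm}

This includes the recurrent case, where $\calH(r)=\{1\}$. The limit is jointly measurable in $(r,X)$, and $r$ is Liouville if and only if this limit is almost surely $1$.

\section{Classification of the representations: Proof of Theorem \ref{thm:class}}

\begin{lem}\label{lem:doob}
Two elliptic environments $r,r'$ have the same loop data if and only if $r'=r^h$ for some $h\in\calH(r)$. In that case $h(i)=p'_\tau/p_\tau$ for every path $\tau$ from $o$ to $i$.
\end{lem}

\begin{proof}
If $r'=r^h$, then $r'_i=r_i$ and $p'_\tau=p_\tau h(i)$, so the loop data agree. Conversely, assume that they agree. By closing $\tau$ with a fixed path from $i$ to $o$, we see that $h(i)=p'_\tau/p_\tau$ does not depend on $\tau$. Then $p'_{i,j}=p_{i,j}h(j)/h(i)$, and summing over $j$ shows that $h$ is harmonic.
\end{proof}

For a measure $\calR$ on environments and a path $\tau$ starting at $o$, define
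\[m_\tau^\calR(B)=\int p_\tau\ind_{\{\Lambda(r)\in B\}}\,\calR(dr).\]
When $\tau$ has length zero, this is the law of $\Lambda$. The next proof uses repeated loops, as does the proof in \cite{Ger} that environments representing the VRJP are reversible. Appending an open path to the loops turns a necessary condition into a necessary and sufficient one.

\begin{lem}\label{lem:moments}
Let $\calR_0$ be a representation of $P$ carried by elliptic environments. A probability measure $\calR$ is a representation of $P$ if and only if it is carried by elliptic environments and $m_\tau^\calR=m_\tau^{\calR_0}$ for all $\tau$.
\end{lem}

\begin{proof}
Under $P^r_o$, the probability of following $\tau$ with holding times larger than given numbers $t_k$ is $p_\tau\prod_ke^{-t_kr_{\tau_k}}$. This is $p_\tau$ times a function of $\Lambda(r)$. So the condition is sufficient.

Conversely, let $\calR$ be a representation. For a closed path $\sigma$ at $o$, the moment $\int p_\sigma^n\,d\calR$ is the $P$-probability that the jump chain starts with $n$ copies of $\sigma$. Since $0\le p_\sigma\le1$, the law of $p_\sigma$ is the same under $\calR$ and $\calR_0$. In particular $p_\sigma>0$ almost surely. Every directed edge lies on such a path, so $\calR$ is carried by elliptic environments.

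Now fix $\tau$, a finite set $U$, and closed paths $\sigma_1,\dots,\sigma_k$ at $o$ such that $\sigma_1$ visits all of $U$. Let $n_1,\dots,n_k$ and $(t_i)_{i\in U}$ be nonnegative integers. Consider the event that the jump chain starts with $\sigma_1\sigma_1^{n_1}\cdots\sigma_k^{n_k}\tau$, and that the first holding time at each $i\in U$ exceeds $t_i$. Its $P$-probability is
\[\int p_{\sigma_1}p_\tau\prod_{l\le k}p_{\sigma_l}^{n_l}\prod_{i\in U}(e^{-r_i})^{t_i}\,\calR(dr).\]
Hence $P$ determines the image of the measure $p_{\sigma_1}p_\tau\,d\calR$ under the bounded map $r\mapsto((p_{\sigma_l})_{l\le k},(e^{-r_i})_{i\in U})$. As $p_{\sigma_1}$ is a positive coordinate of this map, we can divide by it. So $P$ determines all finite dimensional marginals of $m_\tau^\calR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{(i) and (ii).} Let $\calR$ be a representation and let $r$ have law $\calR$. Put $\bar p_\tau(\lambda)=\E[p_\tau\mid\Lambda=\lambda]$. By Lemma \ref{lem:moments}, the law of $\Lambda$ does not depend on $\calR$. Neither do the functions $\bar p_\tau$, up to null sets.

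We check that the $\bar p_\tau(\lambda)$ are the path probabilities of an environment. For almost every $\lambda$, the conditional law of $r$ is carried by elliptic environments with loop data $\lambda$. Pick one of them, $r^0$. By Lemma \ref{lem:doob}, we have $r=(r^0)^g$ for a random $g\in\calH(r^0)$. If $\tau$ ends at $i$, then $g(i)\le1/p^0_\tau$. So the conditional mean $\bar g$ of $g$ is finite, it belongs to $\calH(r^0)$, and $\bar p_\tau(\lambda)=p^0_\tau\,\bar g(i)$. The required environment is thus $\bar r(\lambda)=(r^0)^{\bar g}$, and its loop data are $\lambda$. Its total rates are coordinates of $\lambda$, and its transition probabilities are ratios of the $\bar p_\tau(\lambda)$. It is therefore measurable in $\lambda$, and it depends neither on $r^0$ nor on $\calR$.

Let $\calR_{\min}$ be the law of $\bar r=\bar r(\Lambda)$. The variables $\bar r$ and $\Lambda$ are functions of each other. By Lemma \ref{lem:doob}, we have $r=\bar r^{\,h}$ with $h(i)=p_\tau/\bar p_\tau$, and hence $\E[h(i)\mid\bar r]=1$. So every representation has the form given in (ii).

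Conversely, let $(\bar r,h)$ be any pair as in (ii), and let $r=\bar r^{\,h}$. Then $\Lambda(r)=\Lambda(\bar r)$ has the right law, and $\E[p_\tau\mid\Lambda]=\bar p_\tau$. By Lemma \ref{lem:moments}, the law of $r$ is a representation. Both $\bar r=\bar r(\Lambda(r))$ and $h$ are fixed functions of $r$, so their joint law is determined. This proves (ii).

Taking $h=1$ shows that $\calR_{\min}$ is a representation. If $r$ is a function of $\Lambda(r)$ under some representation, then so is $h$, and $h=\E[h\mid\bar r]=1$. This proves (i).

\emph{(iii).} Let $r=\bar r^{\,h}$ be drawn from a representation, and let $K=K^r(\cdot,X_\infty)$. By Theorem \ref{thm:martin}, the environment $r^K=\bar r^{\,hK}$ is Liouville, and $\E[hK\mid\bar r]=\E[h\mid\bar r]=1$. By (ii), its law is a representation. In any representation carried by Liouville environments, $h$ is a minimal element of $\calH(\bar r)$ with conditional mean $1$. Its conditional law is then fixed by Theorem \ref{thm:martin}, which gives uniqueness.

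\emph{(iv).} If the representation is unique, then $\calR_{\min}=\calR_{\max}$. Conversely, assume that $\bar r$ is almost surely Liouville, and let $h$ be as in (ii). For every event $B$, the function $\E[h\ind_B\mid\bar r]$ is harmonic for $\bar r$ and bounded by $1$. It is therefore constant, equal to its value $\P[B\mid\bar r]$ at $o$. Thus $\E[(h(i)-1)\ind_B]=0$ for all $B$ and $i$, and $h=1$.
\end{proof}

\section{The standard representation: Proof of Theorem \ref{thm:min}}

In this section, $r$ and $p$ are given by \eqref{eq:std}. Write $F(i)=F_{\{o\}}(i,o)$ and $\psi^o=\psi^{\{o\}}$. We have $\Gh(o,i)=\Gh(o,o)F(i)$ and $\psi=\psi(o)F+\psi^o$. Hence
\begin{equation}\label{eq:k}
k:=\frac{G(o,\cdot)}{G(o,o)}=F+c\,\psi^o,\qquad c=\frac{\psi(o)}{2\gamma G(o,o)}.
\end{equation}

\subsection{The environment is a function of its loop data}

Put
\[\tilde A_{i,j}=\sqrt{p_{i,j}p_{j,i}}=\frac{W_{i,j}}{2\sqrt{r_ir_j}},\qquad \varphi(i)=\sqrt{\beta_i}\,\psi^o(i).\]
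The product $p_{i,j}p_{j,i}$ is the ratio of the probabilities of two closed paths at $o$. So $\tilde A$ is a function of the loop data, for both processes.

\begin{lem}\label{lem:phi}
The function $\varphi$ is almost surely a measurable function of the loop data of the standard representation.
\end{lem}

\begin{proof}
For the VRJP, $W$ is deterministic. By Lemma \ref{lem:tail}, $\varphi$ is then a function of $(\beta_i)_{i\ne o}=(r_i)_{i\ne o}$.

For the ERRW, the loop data do not contain $\beta$. Let $A_{i,j}=W_{i,j}/(2\sqrt{\beta_i\beta_j})$. We claim that the $\beta_i$ are independent of each other and of $A$. By Proposition \ref{prop:beta} (ii), any finite family of these variables has the same law as on a large enough finite subgraph of $\G$. On a finite graph, the joint density of $(W,\beta)$ is proportional to
\[\ind_{\{H_\beta>0\}}\,(\det H_\beta)^{-1/2}\prod_eW_e^{a_e-1}\prod_ie^{-\beta_i},\]
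because $\frac12\langle\ind,H_\beta\ind\rangle=\sum_i\beta_i-\sum_eW_e$. Now $\det H_\beta=\det(I-A)\prod_i2\beta_i$. So the density of $(A,\beta)$ is proportional to
\[\ind_{\{I-A>0\}}\det(I-A)^{-1/2}\prod_eA_e^{a_e-1}\ \prod_i\beta_i^{(\sum_{j\sim i}a_{i,j}-1)/2}e^{-\beta_i},\]
which proves the claim.

Let $A'$ be the restriction of $A$ to the edges that do not contain $o$. On these edges $A=\tilde A$. By the proof of Lemma \ref{lem:tail}, $\varphi$ is the limit of the solutions of
\[\varphi_n(o)=0,\qquad\varphi_n=A\varphi_n\ \text{on }V_n\setminus\{o\},\qquad\varphi_n=\sqrt\beta\ \text{outside }V_n.\]
Each $\varphi_n$ is a function of $A'$ and $\beta_{V_n^c}$. Conditionally on $A'$, the limit $\varphi$ is thus a tail function of independent variables. By Kolmogorov's zero--one law, it is almost surely a function of $A'$.
\end{proof}

Let $u(i)=\sqrt{r_i/r_o}\,k(i)$, so that $u(o)=1$ and $p_{i,j}=\tilde A_{i,j}u(j)/u(i)$. By \eqref{eq:k}, we have $u=u_0+c'\varphi$ for some scalar $c'$, where $u_0(i)=\sqrt{r_i/r_o}\,F(i)$. Since $r_i=\beta_i$ for $i\ne o$, the number $u_0(i)$ is the sum of the products of $\tilde A$ along the paths from $i$ stopped at their first visit to $o$. So $u_0$ is a function of $\tilde A$.

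If $\varphi\equiv0$, then $u=u_0$. Otherwise $\psi>0$, and transience of the $\psi$-walk gives $\varphi(j)>0$ for some $j\sim o$. The equation $\sum_j\tilde A_{o,j}u(j)=1$ then determines $c'$. In both cases $p$ is a function of $(\tilde A,\varphi)$, hence of the loop data. The total rates are themselves part of the loop data. By Theorem \ref{thm:class} (i), the standard representation is $\calR_{\min}$.

\subsection{Comparison with the $\psi$-walk}

If $\psi\equiv0$, then $p$ is recurrent and hence Liouville. Assume that $\psi>0$. By Theorem \ref{thm:class} (iv), it remains to show that $p$ is Liouville if and only if the $\psi$-walk is.

For a transient irreducible chain, let $q(i)$ be the probability of hitting $o$ from $i$. The function $q$ is harmonic off $o$, and not harmonic at $o$. So $h\mapsto h-h(o)q$ is a linear bijection from the bounded harmonic functions onto the bounded functions that vanish at $o$ and are harmonic elsewhere.

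We apply this to $p$ and to the $\psi$-walk, which are both transient. Multiplication by $k$, respectively by $\psi$, identifies the second space with
\[\{v:\ v(o)=0,\ H_\beta v=0\text{ off }o,\ v/k\text{ bounded}\},\]
respectively with the same space with $v/\psi$ bounded. By \eqref{eq:k}, both $k$ and $\psi$ are combinations of the nonnegative functions $F$ and $\psi^o$ with positive coefficients. So $k/\psi$ is bounded above and below, and the two spaces coincide. The two chains therefore have spaces of bounded harmonic functions of the same dimension. \qed

\section{Representations on Cayley graphs: Proof of Theorem \ref{thm:cayley}}

Here $V=\Gamma$, the edges are the pairs $\{x,xs\}$ with $s$ a generator, and $\Gamma$ acts on the left. We may take $o$ to be the identity, and we write $|z|$ for the word length. By Theorem \ref{thm:min}, we may assume that $\psi>0$ almost surely, and we must decide whether the $\psi$-walk is Liouville. Since $\psi$ does not depend on the sequence $(V_n)$, the law of $(W,\beta,\psi)$ is $\Gamma$-invariant.

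\subsection{An entropy inequality}

For the $\psi$-walk, define
\[\osc(i,l)=\sup\{|h(i)-h(l)|:\ h\text{ harmonic},\ 0\le h\le1\},\qquad
\kappa_i=\sum_{l\sim i}W_{i,l}\,\psi(l)\osc(i,l)^2.\]
By compactness, $\osc(i,l)$ is the limit of the total variation distance between the exit laws of $V_n$ from $i$ and from $l$. It is therefore measurable. By invariance, the $\psi$-walk is almost surely Liouville if $\kappa_o=0$ almost surely.

We bound $\kappa_o$ by an entropy, in the spirit of \cite{KV,BC,BDKY}. We do not stop the walk at a fixed time, since this would require an integrable invariant measure. We stop it on a random set $S$, which contains each vertex independently with probability $\rho\in(0,1)$, independently of $(W,\beta)$. The range of the walk is infinite, so it hits $S$ almost surely. Let $\pi_j$ be the law of the hitting point for the walk started at $j$, given $(W,\beta,S)$. Define a deterministic measure on $\Gamma$ by
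\begin{equation}\label{eq:mu}
\mu_\rho(z)=\E\Big[\ind_{\{o\in S\}}\sum_{j\sim o}W_{o,j}\psi(j)\pi_j(z)\Big]=\E\big[\ind_{\{o,z\in S\}}\,w^{S^c}_{o,z}\,\psi(z)\big].
\end{equation}
The second equality follows from \eqref{eq:walk}. We call $\ell:\Gamma\to[0,\infty)$ a \emph{code length} if $\sum_ze^{-\ell(z)}\le1$.

\begin{prop}\label{prop:entropy}
With the infimum taken over code lengths,
\[2\,\E[\kappa_o\psi(o)]\le\liminf_{\rho\to0}\ \inf_\ell\sum_z\mu_\rho(z)\ell(z).\]
\end{prop}

\begin{proof}
Fix $(W,\beta,S)$ and start the walk at $j$. The Shannon entropy $H(\pi_j)$ is at least the mutual information between $X_{\tau_S}$ and the trajectory up to time $n\wedge\tau_S$. Given this trajectory, $X_{\tau_S}$ has law $\pi_{X_{n\wedge\tau_S}}$. We apply the chain rule and let $n\to\infty$. Writing $\mathrm{KL}$ for the relative entropy, we get
\[H(\pi_j)\ge E_j\sum_{k<\tau_S}\mathrm{KL}(\pi_{X_{k+1}}\,\|\,\pi_{X_k}).\]
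A bounded harmonic function satisfies $h(i)=\sum_z\pi_i(z)h(z)$. So the total variation distance between $\pi_i$ and $\pi_l$ is at least $\osc(i,l)$. Pinsker's inequality and \eqref{eq:walk} now give
\[\psi(j)H(\pi_j)\ge2\sum_{i\notin S}G_{S^c}(j,i)\,\kappa_i.\]
On the other hand, $H(\pi_j)\le\sum_z\pi_j(z)\ell(z)$ for every code length. We multiply by $\ind_{\{o\in S\}}W_{o,j}$, sum over $j$ and take expectations:
\begin{equation}\label{eq:mtp}
\sum_z\mu_\rho(z)\ell(z)\ge2\sum_i\E\big[\ind_{\{o\in S,\,i\notin S\}}F_S(i,o)\kappa_i\big]
=2\,\E\Big[\ind_{\{o\notin S\}}\,\kappa_o\sum_{x\in S}F_S(o,x)\Big].
\end{equation}
For the equality, the term indexed by $i$ is translated by $i^{-1}$.

It remains to bound the last sum from below. The walk hits $S$, so $\psi(o)=\sum_{x\in S}F_S(o,x)\psi(x)$. The coefficients depend only on $(S,W,\beta_{S^c})$. Lemma \ref{lem:energy} (i) thus gives
\[\sum_{x\in S}F_S(o,x)\ge Y_\rho:=\E[\psi(o)\mid S,W,\beta_{S^c}].\]
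Let $g$ be a bounded function of $(W,\beta_U)$, with $U$ finite. On the event $\{S\cap U=\emptyset\}$, it equals its conditional expectation. Hence
\[\E|Y_\rho-\psi(o)|\le2\,\E|g-\psi(o)|+2\rho\,|U|\,\|g\|_\infty.\]
Such functions $g$ are dense in $L^1$, so $\E|Y_\rho-\psi(o)|\to0$ as $\rho\to0$. To conclude, we replace $\kappa_o$ by $\kappa_o\wedge M$ in \eqref{eq:mtp}, let $\rho\to0$, and then let $M\to\infty$.
\end{proof}

Let $\bar a=\sum_{j\sim o}a_{o,j}$.

\begin{lem}\label{lem:mu}
\begin{itemize}
\item[(i)] The total mass of $\mu_\rho$ is at most $\bar a\rho$. For every integer $k\ge0$, we have $\mu_\rho(|z|>k)\le\bar a\rho(1-\rho)^k$.
\item[(ii)] If $f$ has finite support $B$ and $\|f\|_2=1$, then $\mu_\rho(\Gamma\setminus B^{-1}B)\le\calE(f)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:energy} (i), $\E[\sum_jW_{o,j}\psi(j)]\le\bar a$. The set $S$ is independent of $(W,\beta)$ and of the unstopped walk, which gives the bound on the mass. Suppose that the walk starts at $j\sim o$ and that $|X_{\tau_S}|>k$. Then the first vertices it visits at distances $1,\dots,k$ from $o$ all lie outside $S$. This has conditional probability $(1-\rho)^k$, independently of the event $\{o\in S\}$.

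(ii) Given $S$, we apply Lemma \ref{lem:energy} (ii) to an enumeration of $S^c$, and keep only the pairs of vertices in $S$. By monotone convergence,
\[\E\sum_{x,y\in S}w^{S^c}_{x,y}(f(x)-f(y))^2\le2\,\calE(f).\]
By \eqref{eq:mu}, Lemma \ref{lem:energy} (i) and invariance, we have $\mu_\rho(z)\le\E[\ind_{\{x,xz\in S\}}w^{S^c}_{x,xz}]$ for every $x$. Therefore
\[\sum_z\mu_\rho(z)\sum_x(f(xz)-f(x))^2\le2\,\calE(f).\]
The inner sum equals $2$ when $z\notin B^{-1}B$.
\end{proof}

\subsection{The three cases}

\begin{proof}[Proof of Theorem \ref{thm:cayley} (i)]
For $\delta>0$, the sum $Z_\delta=\sum_ze^{-\delta|z|}$ is finite. So $\ell(z)=\delta|z|+\log Z_\delta$ is a code length. By Lemma \ref{lem:mu} (i),
\[\sum_z\mu_\rho(z)\ell(z)\le\bar a\,(\delta+\rho\log Z_\delta).\]
Proposition \ref{prop:entropy} gives $2\E[\kappa_o\psi(o)]\le\bar a\delta$ for every $\delta>0$. Hence $\kappa_o=0$ almost surely.
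\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cayley} (ii)]
Fix $b$ such that $\sum_{z\ne o}e^{-b|z|}\le1/2$. Let $B_n=\supp f_n$ and $\lambda_n=\calE(f_n)$. Define a code length by $\ell_n(z)=\log(2|B_n|^2)$ for $z\in B_n^{-1}B_n$, and $\ell_n(z)=b|z|$ otherwise. By Lemma \ref{lem:mu},
\[\sum_{z\notin B_n^{-1}B_n}\mu_\rho(z)|z|\le\sum_{k\ge0}\min\big(\lambda_n,\bar a\rho(1-\rho)^k\big)
\le\sum_{k\ge0}\sqrt{\lambda_n\bar a\rho(1-\rho)^k}\le2\sqrt{\bar a\lambda_n/\rho}.\]
Fix $\epsilon>0$ and take $\rho=\lambda_n/\epsilon$, which tends to $0$. Then
\[\sum_z\mu_\rho(z)\ell_n(z)\le\frac{\bar a}{\epsilon}\,\lambda_n\log(2|B_n|^2)+2b\sqrt{\bar a\epsilon}.\]
The first term tends to $0$ by assumption. As $\epsilon$ is arbitrary, Proposition \ref{prop:entropy} again gives $\kappa_o=0$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cayley} (iii)]
We adapt the classical argument for random walks on groups, see \cite{KV}. Assume that the $\psi$-walk is almost surely Liouville. Let $Q$ be its transition matrix, and let $\bar Q_n=\frac1n\sum_{k<n}Q^k$. For a generator $s$, the signed measure $\delta_o-\delta_s$ annihilates all bounded harmonic functions. By the Hahn--Banach theorem, it lies in the $\ell^1$ closure of $\{m-mQ:m\in\ell^1(\Gamma)\}$. It follows that $\|\bar Q_n(o,\cdot)-\bar Q_n(s,\cdot)\|_1\to0$ almost surely.

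Let $m_n=\E[\bar Q_n(o,\cdot)]$, a probability measure on $\Gamma$. By invariance, $\E[\bar Q_n(s,y)]=m_n(s^{-1}y)$. So $\|m_n-m_n(s^{-1}\cdot)\|_1\to0$ for every generator $s$, and $\Gamma$ is amenable by Reiter's criterion.
\end{proof}

\section{Representations on trees and planar graphs}

\subsection{Harmonic functions associated with functions of finite energy}

We return to an arbitrary graph. Let $\D$ be the algebra of bounded functions with $\calE(f)<\infty$. We enumerate $V$ as $x_0=o,x_1,\dots$, in such a way that the sets $V_n=\{x_0,\dots,x_{n-1}\}$ are connected, and we use the notation $T_n,w_n,\Delta_n$ of Section 3.2. A sequence $(\xi_n)$ is \emph{predictable} if each $\xi_n$ is a function of $(W,\beta_{V_n})$.

\begin{lem}\label{lem:mart}
Let $(\xi_n)$ be predictable, and put $M_n=\sum_{k<n}\xi_k(w_kT_k-1)$ and $Q_n=\sum_{k<n}\xi_k^2T_k$. Then $M_n$ converges almost surely on $\{Q_\infty<\infty\}$. Moreover, for $u,v>0$,
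\[\P\big[\sup\nolimits_n|M_n|>u,\ Q_\infty\le v\big]\le2e^{-u^2/(2v)}.\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:one}, $\exp(\theta M_n-\theta^2Q_n/2)$ is a nonnegative supermartingale for every real $\theta$. Its convergence for $\theta=\pm1$ gives the first claim. The maximal inequality for $\theta=\pm u/v$ gives the second.
\end{proof}

Put $b_n(i)=F_{V_n^c}(i,x_n)$. Splitting paths at their first and last visits to $x_n$ gives, for $y\notin V_{n+1}$,
\[F_{V_{n+1}^c}(i,y)=F_{V_n^c}(i,y)+b_n(i)T_nw^{V_n}_{x_n,y},\qquad G_{V_{n+1}}(i,i)=G_{V_n}(i,i)+b_n(i)^2T_n.\]
It follows that $\sum_nb_n(i)^2T_n=\Gh(i,i)<\infty$, and that
\begin{equation}\label{eq:incr}
\psi_f^{(n+1)}(i)-\psi_f^{(n)}(i)=b_n(i)f(x_n)(w_nT_n-1)+b_n(i)T_n\Delta_n(f),\qquad\psi_f^{(0)}=f.
\end{equation}
Let $D(f)=\sum_nT_n\Delta_n(f)^2$. By Lemma \ref{lem:energy} (ii), we have $\E[D(f)]\le\calE(f)$. By the Cauchy--Schwarz inequality,
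\begin{equation}\label{eq:CS}
\sum_{n\ge m}b_n(i)T_n|\Delta_n(f)|\le\Big(D(f)\sum_{n\ge m}b_n(i)^2T_n\Big)^{1/2}.
\end{equation}
Lemma \ref{lem:mart} and \eqref{eq:CS} show that, for each $f\in\D$, the functions $\psi_f^{(n)}$ converge pointwise almost surely. Their limit $\psi_f$ satisfies $H_\beta\psi_f=0$ and $|\psi_f|\le\|f\|_\infty\psi$. In the transient case, $\psi_f/\psi$ is therefore a bounded harmonic function for the $\psi$-walk.

The next proposition turns uniqueness of the representation into a property of the deterministic network $(\G,a)$. Informally, this network must have a point at infinity with positive capacity.

\begin{prop}\label{prop:atom}
Assume that the process is transient and has a unique representation. Then there is a positive linear functional $\chi$ on $\D$ such that:
\begin{itemize}
\item[(i)] $\chi(1)=1$, and $\chi(\ind_{\{x\}})=0$ for every vertex $x$;
\item[(ii)] $\chi(ff')=\chi(f)\chi(f')$ for all $f,f'\in\D$;
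\item[(iii)] $\chi(f_k)\to0$ whenever $f_k\to0$ pointwise and $\sup_k(\|f_k\|_\infty+\calE(f_k))<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
By Theorem \ref{thm:min}, the $\psi$-walk is almost surely Liouville. So for each $f\in\D$, we have $\psi_f=\chi(f)\psi$ for some random number $\chi(f)$. Then $\psi_f^A=\chi(f)\psi^A$ for every finite set $A$, and $\psi^A\not\equiv0$. By Lemma \ref{lem:tail}, $\chi(f)$ is measurable with respect to every $\calT_A$, and hence deterministic. Linearity, positivity and (i) are clear from the definition of $\psi_f$.

For (ii), let $g=f-\chi(f)$, so that $\psi_g=0$. It is enough to prove that $\chi(|g|)=0$, because $|\chi(gf')|\le\|f'\|_\infty\chi(|g|)$. Fix $m$ and put $\alpha(y)=F_{V_m^c}(o,y)\operatorname{sgn}g(y)$ for $y\notin V_m$. This function has finite support, and
\[\sum_y\alpha(y)\psi_g^{(m)}(y)=\psi_{|g|}^{(m)}(o),\qquad\sum_y\alpha(y)\psi_g(y)=0.\]
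For $n\ge m$, let $b'_n=\sum_y\alpha(y)b_n(y)$. These variables are predictable. Splitting paths at their first exit from $V_m$ shows that $|b'_n|\le b_n(o)$. By \eqref{eq:incr},
\[-\psi_{|g|}^{(m)}(o)=\sum_{n\ge m}b_n'g(x_n)(w_nT_n-1)+\sum_{n\ge m}b'_nT_n\Delta_n(g).\]
As $m\to\infty$, we have $\sum_{n\ge m}b_n(o)^2T_n\to0$ almost surely. So both sums tend to $0$ in probability, by Lemma \ref{lem:mart} and \eqref{eq:CS}. Hence $\chi(|g|)\psi(o)=0$.

For (iii), we sum \eqref{eq:incr} over $n$:
\[\chi(f_k)\psi(o)=f_k(o)+\sum_nb_n(o)f_k(x_n)(w_nT_n-1)+\sum_nb_n(o)T_n\Delta_n(f_k).\]
By dominated convergence, $\sum_nb_n(o)^2f_k(x_n)^2T_n\to0$ almost surely. So the first sum tends to $0$ in probability, by Lemma \ref{lem:mart}. Each term of the second sum tends to $0$, because $\Delta_n(f_k)$ involves finitely many values of $f_k$. Its tails are small in probability, uniformly in $k$, by \eqref{eq:CS} and the bound $\E[D(f_k)]\le\calE(f_k)$. Thus $\chi(f_k)\psi(o)\to0$ in probability.
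\end{proof}

\subsection{Non-uniqueness in the transient phase: Proof of Theorem \ref{thm:planar}}

A recurrent process has a unique representation, by Theorem \ref{thm:min}. It therefore suffices to show that no functional $\chi$ as in Proposition \ref{prop:atom} exists.

\emph{Case (a).} Let $B_x$ be the set consisting of $x$ and its descendants. By (ii), we have $\chi(\ind_{B_x})\in\{0,1\}$. If this value is $1$, then by (i) it is also $1$ for some child of $x$. So there is a ray $o=y_0,y_1,\dots$ with $\chi(\ind_{B_{y_l}})=1$ for all $l$. Let $t_l=1/a_{y_{l-1},y_l}$. For each $k\ge1$, choose $k'$ such that $R_k=\sum_{l=k}^{k'}t_l\ge1$, and set
\[f_k=R_k^{-1}\sum_{l=k}^{k'}t_l\,\ind_{B_{y_l}}.\]
Then $0\le f_k\le1$, $\calE(f_k)=1/R_k\le1$, and $f_k\to0$ pointwise. But $\chi(f_k)=1$, which contradicts (iii).

\emph{Case (b).} We use circle packings, as in \cite{BS}. It is shown there that a planar graph of bounded degree can be represented by closed disks $(C_x)_{x\in V}$ in the unit sphere of $\R^3$, with disjoint interiors, such that $C_x$ and $C_y$ touch whenever $x\sim y$. Let $\zeta(x)\in\R^3$ be the centre of $C_x$ on the sphere, and let $d_x$ be its diameter. Degrees and weights are bounded, so every function $\Phi$ on $\R^3$ satisfies
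\begin{equation}\label{eq:pack}
\calE(\Phi\circ\zeta)\le C\sum_x\Big(\sup_{C_x}\Phi-\inf_{C_x}\Phi\Big)^2.
\end{equation}
Comparing areas gives $\sum_xd_x^2<\infty$. Hence $\Phi\circ\zeta\in\D$ whenever $\Phi$ is Lipschitz on bounded sets.

Let $\xi=\chi(\zeta)\in\R^3$, computed coordinate by coordinate. By (ii), we have $\chi(\Phi\circ\zeta)=\Phi(\xi)$ for polynomials $\Phi$. By positivity and uniform approximation, this extends to Lipschitz functions. Take $\Phi_k(y)=(1-k|y-\xi|)_+$ and $f_k=\Phi_k\circ\zeta$, so that $\chi(f_k)=1$. If $\xi=\zeta(x)$ for some $x$, then $f_k=\ind_{\{x\}}$ for large $k$, which contradicts (i). So $f_k\to0$ pointwise.

In \eqref{eq:pack} for $\Phi_k$, only the disks that meet the ball $B(\xi,1/k)$ contribute. Such a disk contributes at most $\min(1,kd_x)^2$, and its intersection with $B(\xi,2/k)$ has area at least $c\min(1/k,d_x)^2$. These intersections have disjoint interiors, and their total area is at most $Ck^{-2}$. Hence $\sup_k\calE(f_k)<\infty$, which contradicts (iii). \qed

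\subsection{Limits of finite volume representations: Proof of Proposition \ref{prop:notlimit}}

Let $a$ be the common weight, and put $Y=2r_{o,j}/a$. On a finite graph, $Y=G(o,j)/G(o,o)=F_{\{o\}}(j,o)$. We apply Lemma \ref{lem:one} with $x=j$, and with $U$ the complement of $\{o,j\}$. Then $Y=wT$ and $w=w^U_{j,o}\ge a$, so
\begin{equation}\label{eq:second}
\E[Y^2]=1+\E[1/w]\le1+1/a.
\end{equation}
This bound passes to weak limits. We show that it fails under $\calR_{\max}$.

We start from the representation of Chen and Zeng \cite{CZ}. There, each vertex $i\ne o$ carries an independent inverse Gaussian variable $A_i$, with mean $1$ and variance $1/a$. The rate from the parent of $i$ to $i$ is $aA_i/2$, and the reverse rate is $a/(2A_i)$. Let $r$ be this environment, and let $K=K^r(j,X_\infty)$. By Theorem \ref{thm:class} (iii), the law of $Y$ under $\calR_{\max}$ is that of $A_jK$. Since $\E[K\mid r]=1$,
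\[\E[A_j^2K^2]=1+1/a+\E\big[A_j^2\operatorname{Var}(K\mid r)\big].\]

For $i\sim o$, consider the event that the chain started at $i$ has a positive probability of never hitting $o$. These events are independent and equally likely. By transience, at least one of them occurs almost surely. So with positive probability they all occur. In that case, the chain from $o$ has a positive probability of escaping through a branch that does not contain $j$. When it does so, $K$ equals the probability of hitting $o$ from $j$, which is less than $1$. Hence $\operatorname{Var}(K\mid r)>0$ with positive probability, and \eqref{eq:second} fails under $\calR_{\max}$. \qed

\end{document}
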